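\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{{\partial\mathbb{D}}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[From clocks to Poisson]{Local zero statistics for orthogonal polynomials with varying Verblunsky coefficients:\\ from clocks to Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}

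\begin{abstract}
We study, on the scale of their mean spacing, the zeros of orthogonal and paraorthogonal polynomials on the unit circle whose Verblunsky coefficients follow a continuous profile, $\alpha_{k,N}\approx\alpha(k/N)$. First, suppose that the quadratic variation of the coefficients tends to zero, as it does for samples of any function with H\"older exponent above $1/2$. We prove that the zeros then form locally a union of arithmetic progressions, one for each classically allowed interval, with no assumption on the turning points. Second, for profiles driven by fractional Brownian motion with Hurst index below $1/2$, we prove that the zeros almost surely have Poisson statistics. The local statistics thus undergo a transition at the exponent $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

For every $N$, let $\alpha_{0,N},\dots,\alpha_{N-1,N}$ be points of the unit disk $\D$. Started from $\Phi_0=1$, the Szeg\H{o} recurrence
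\[
\Phi_{k+1}(z)=z\Phi_k(z)-\bar\alpha_{k,N}\Phi_k^*(z),\qquad \Phi_k^*(z)=z^k\overline{\Phi_k(1/\bar z)},
\]
ends with the orthogonal polynomial (OPUC) $\Phi_N$, whose zeros lie in $\D$. If the last coefficient is replaced by $\beta\in\T$, it ends with the paraorthogonal polynomial (POPUC) $\Phi_N^{(\beta)}$, whose zeros lie on $\T$. We always assume that there is a continuous \emph{profile} $\alpha:[0,1]\to\overline\D$ with
\begin{equation}\label{eq:profile}
\max_{0\le k<N}|\alpha_{k,N}-\alpha(k/N)|\to0\qquad(N\to\infty).
\end{equation}
Degrees $n$ with $n/N\to t>0$ are reduced to this setting by taking $n$ as the parameter and rescaling the profile.

Kozhan and \v{S}tampach \cite{KS} found the limiting zero density for such coefficients. The density counts zeros on arcs of fixed length. Here we ask how the individual zeros are arranged on arcs of length $1/N$. Let $\Psi_N$ stand for $\Phi_N$ or $\Phi_N^{(\beta)}$, and put
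\begin{equation}\label{eq:xi}
\xi_{N,\theta}=\sum_{v\in\C:\ \Psi_N(e^{i(\theta+v/N)})=0}\delta_v ,
\end{equation}
counting multiplicities. We choose $\theta$ uniformly in $(0,2\pi)$ and call the law of $(\theta,\xi_{N,\theta})$ the \emph{local law} of $\Psi_N$. It records the frequency of each local pattern of zeros along the circle.

\subsection{Informal summary of main results}

For $a\in[0,1]$ and $\theta\in(0,2\pi)$, let
\[
\tau(a,\theta)=\frac{\sin(\theta/2)}{\sqrt{\sin^2(\theta/2)-a^2}}\quad\text{if }a<\sin(\theta/2),\qquad \tau(a,\theta)=0\quad\text{otherwise}.
\]
A \emph{well} is a connected component of $\{s\in[0,1]: |\alpha(s)|<\sin(\theta/2)\}$, and $\mathcal W(\theta)$ is the set of wells. The \emph{flight time} of an interval $J\subset[0,1]$ is
\[
T_J(\theta)=\int_J\tau(|\alpha(s)|,\theta)\,ds .
\]
We write $T=T_{[0,1]}=\sum_WT_W$. The zero density of \cite{KS} is $T(\theta)/2\pi$.

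Our first result (Theorem~\ref{thm:clock}) is deterministic. Its only additional hypothesis is
\begin{equation}\label{eq:QV}
Q_N=\sum_{k=0}^{N-2}|\alpha_{k+1,N}-\alpha_{k,N}|^2\to0 .
\end{equation}
For $\alpha_{k,N}=\alpha(k/N)$, this holds if $\alpha$ is H\"older continuous with exponent above $1/2$, and more generally if $\alpha$ has finite $p$-variation for some $p<2$. The theorem says that near a typical point $e^{i\theta}$ the zeros of POPUC form a union of arithmetic progressions, or \emph{clocks}. Each well $W$ contributes one clock, with step $2\pi/(NT_W)$. The clocks are independent when the flight times are rationally independent. For OPUC, the clock of the well containing $s=1$ moves into the disk by an explicit distance of order $1/N$, and the others stay on the circle.

Our second result (Theorem~\ref{thm:fbm}) shows that the exponent $1/2$ is sharp and describes what happens below it. Let the profile be driven by a fractional Brownian motion with Hurst index $H$. For almost every path, the local law converges to independent clocks if $H>1/2$, and to a \emph{Poisson process} of intensity $T(\theta)/2\pi$ if $H<1/2$. In both regimes we obtain the limiting distribution of spacings (Proposition~\ref{prop:gaps}).

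The difficulty in the first theorem lies at the turning points. A rough profile may cross a given level infinitely often, so no connection formula is available. Instead, we show that a certain transmission coefficient changes from one index to the next by no more than the local density of zeros allows. This forces total reflection at the ends of every well.

In the second theorem the coefficients are strongly dependent, their law is not rotation invariant, and their increments tend to zero. We extract independent variables from the path on two scales. One scale makes the transfer matrices grow, and the other makes the Pr\"ufer phases uniform.

\subsection{Relevant literature}

Limiting densities for varying coefficients go back to Kac, Murdock and Szeg\H{o} \cite{KMS} and to Kuijlaars and Van Assche \cite{KV}; see \cite{CY} for a recent extension. For smooth varying Jacobi parameters with simple turning points, finer information comes from discrete WKB analysis \cite{DM}.

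For a fixed measure, clock spacing is the subject of a large theory \cite{S1,LS,ALS,ELW}. Truncations with two moving endpoints are treated in \cite{ELY}. Square-summable variation was used to prove absolute continuity of the spectrum in \cite{De,KaSh,Lu,LL}. Our Lemma~\ref{lem:WKB} adapts Denisov's method from \cite{De}: diagonalize each step, estimate off the real axis, and return by harmonicity. The description of decoupled spectra by independent superposition is classical in physics \cite{RP,BR}.

Poisson statistics for independent, rotation invariant Verblunsky coefficients are due to Stoiciu \cite{St}, and to Davies and Simon \cite{DS} for OPUC. Killip and Stoiciu \cite{KiSt} found a transition from clock to Poisson for decaying coefficients of that type. See \cite{KVV,DL} for weak white noise potentials. The exponent $1/2$ appears in the numerical study by de Moura and Lyra \cite{dML} of Schr\"odinger operators with self-affine potentials.

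Section~\ref{sec:fbm} follows Minami's general scheme \cite{Mi}. It also uses a restarting argument for relative phases in the spirit of \cite{KiSt}, and the idea of \cite{SVW,Go} to bound matrix products through a unitary representation. We know of no earlier local limit theorem for general varying profiles in either regime.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} expresses the local zero measure through transfer matrices and proves the transmission estimate. Section~\ref{sec:clock} treats coefficients satisfying \eqref{eq:QV}, and Section~\ref{sec:fbm} treats fractional Brownian profiles. Section~\ref{sec:examples} contains the spacing distribution and examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\alpha_k=\alpha_{k,N}$ and set $\alpha_N=\alpha_{N-1}$. The parameter $\beta$ may depend on $N$. The open upper half-plane is $\HH$, and $\sigma_3=\operatorname{diag}(1,-1)$. The group $\SU$ consists of the matrices of determinant one that preserve $\mathfrak q(v)=|v_2|^2-|v_1|^2$. It acts on $\overline\D$ by M\"obius maps. Constants $C,c>0$ do not depend on $N$.

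Let $d\nu_a=\tau(a,\theta)\,d\theta/2\pi$ for $a<1$, and $\nu_1=\delta_{-1}$. These are probability measures on $\T$, so $T(\theta)<\infty$ for a.e.\ $\theta$. We use the following result of \cite[Sec.~4]{KS}: under \eqref{eq:profile}, the normalized zero counting measures of $\Phi_N^{(\beta)}$ converge weakly to $\int_0^1\nu_{|\alpha(s)|}\,ds$.

\subsection{Point measures}

A point measure is a locally finite sum of unit masses on $\overline\HH$. Point measures carry the vague topology. Their Poisson transform is
\[
P\xi(w)=\int\Re\frac{2i}{w-\bar v}\,d\xi(v),\qquad w\in\HH .
\]
For $t>0$, $\phi\in\R/2\pi\Z$ and $r\in[0,1]$, let $\mathcal A(t,\phi,r)$ be the counting measure of $\{v:e^{i(\phi+tv)}=r\}$. This is a progression with step $2\pi/t$ at height $t^{-1}\log(1/r)$, and it is empty if $r=0$. For $r>0$, periodization of the Poisson kernel gives
\begin{equation}\label{eq:progression}
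P\mathcal A(t,\phi,r)(w)=t\Re\frac{1+re^{i(\phi+tw)}}{1-re^{i(\phi+tw)}} .
\end{equation}

\begin{lem}\label{lem:transform}
Let $\xi_n,\xi$ be point measures and $c_n,c\ge0$. If $P\xi_n+c_n\to P\xi+c<\infty$ locally uniformly in $\HH$, then $\xi_n\to\xi$.
\end{lem}

\begin{proof}
We have $\int(1+|v|^2)^{-1}d\xi_n\le P\xi_n(i)\le C$. Let $\xi'$ be a vague limit point. Applying $\partial_w^2$ gives $\int(w-\bar v)^{-3}d\xi_n\to\int(w-\bar v)^{-3}d\xi$. The tails of these integrals are uniformly small, so the limit also equals $\int(w-\bar v)^{-3}d\xi'$. Both expressions are meromorphic in $\C$, and comparing their poles gives $\xi'=\xi$.
\end{proof}

\subsection{Transfer matrices and the local density}

For $\vartheta\in\C$ put
\[
A(\alpha,\vartheta)=M(\alpha)e^{i\vartheta\sigma_3/2},\qquad
M(\alpha)=\frac1{\sqrt{1-|\alpha|^2}}\begin{pmatrix}1&-\bar\alpha\\-\alpha&1\end{pmatrix}\in\SU ,
\]
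and $A_{l,m}(\vartheta)=A(\alpha_{m-1},\vartheta)\cdots A(\alpha_l,\vartheta)$. Let $\eta=0$ for OPUC, and let $\eta=(\beta-\alpha_{N-1})/(1-\bar\alpha_{N-1}\beta)\in\T$ for POPUC. In the second case the recurrence shows that $\Phi_N^*-\eta\Phi_N$ is a multiple of $\Phi_N^{(\beta)}$. Hence, in both cases,
\begin{equation}\label{eq:eta}
\Phi_N^*(z)-\eta\Phi_N(z)=\mathrm{const}\cdot\prod_{j=1}^N(1-\bar z_jz),
\end{equation}
where $z_j$ are the zeros of $\Psi_N$. For $z\in\D$ define
\[
b_0=1,\quad b_{k+1}=\frac{zb_k-\bar\alpha_k}{1-\alpha_kzb_k},\qquad
f_N=\eta,\quad f_k=z\,\frac{\alpha_k+f_{k+1}}{1+\bar\alpha_kf_{k+1}} .
\]
Thus $b_k=\Phi_k/\Phi_k^*$, $|b_k|\le1$, and $|f_k|\le|z|$ for $k<N$. If $z=e^{i\vartheta}$, then, up to nonzero factors,
\begin{equation}\label{eq:propagate}
A(\alpha_k,\vartheta)\binom{b_k}1\propto\binom{b_{k+1}}1,\qquad(-f_{k+1},1)A(\alpha_k,\vartheta)\propto(-f_k,1).
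\end{equation}
For $k<N$, the function
\[
g_k=\Re\frac{1+b_kf_k}{1-b_kf_k}=\frac{1-|b_kf_k|^2}{|1-b_kf_k|^2},
\]
familiar from Khrushchev's formula \cite{Kh}, is positive and harmonic in $\D$, with $g_k(0)=1$. Its mean over every circle $|z|=r<1$ is therefore $1$.

\begin{lem}\label{lem:trace}
For $z=e^{i\vartheta}\in\D$ and $0\le l<m\le N$,
\begin{equation}\label{eq:trace}
\sum_{k=l}^{m-1}g_k(z)=\Re\left(2i\,\frac{\partial}{\partial\vartheta'}\log\Big[(-f_m(z),1)\,A_{l,m}(\vartheta')\binom{b_l(z)}1\Big]\right)_{\vartheta'=\vartheta}.
\end{equation}
Moreover, if $c_NN$ is the multiplicity of the zero of $\Psi_N$ at the origin, then
\begin{equation}\label{eq:GN}
G^N(w):=\frac1N\sum_{k=0}^{N-1}g_k\big(e^{i(\theta+w/N)}\big)=P\xi_{N,\theta}(w)+c_N .
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_\vartheta A=\frac i2A\sigma_3$. By \eqref{eq:propagate}, the factor with index $k$ contributes $-\frac i2(1+b_kf_k)/(1-b_kf_k)$ to the logarithmic derivative. This proves \eqref{eq:trace}. For $l=0$, $m=N$, the bracket is a multiple of $e^{-iN\vartheta'/2}(\Phi_N^*-\eta\Phi_N)(e^{i\vartheta'})$. Hence \eqref{eq:eta} gives
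\begin{equation}\label{eq:sumzeros}
\sum_kg_k(z)=\sum_j\Re\frac{1+\bar z_jz}{1-\bar z_jz}.
\end{equation}
Now apply \eqref{eq:progression} with $t=1/N$ to each $z_j\ne0$.
\end{proof}

\begin{lem}\label{lem:density}
Let $0\le s<s'\le1$ and $\chi\in C(\T)$. Then
\[
\int_0^{2\pi}\chi(e^{i\theta})\,\frac1N\sum_{k=\lfloor sN\rfloor}^{\lfloor s'N\rfloor-1}g_k\big(e^{i(\theta+i/N)}\big)\frac{d\theta}{2\pi}\to\int_s^{s'}\!\!\int\chi\,d\nu_{|\alpha(u)|}\,du .
\]
\end{lem}

\begin{proof}
Write $g_k$ as the Poisson integral of a probability measure $\mu_k$ on $\T$. Let $k/N\to u\in(0,1)$. Each Taylor coefficient of $b_k$ and $f_k$ is a fixed polynomial in finitely many neighbouring $\alpha_j$ and $\bar\alpha_j$. So $\mu_k$ converges weakly to a measure $\mu^{\alpha(u)}$ that depends only on $\alpha(u)$.

For POPUC, \eqref{eq:sumzeros} says that $N^{-1}\sum_k\mu_k$ is the normalized zero counting measure. The theorem of \cite{KS}, applied to a constant profile, therefore gives $\mu^{\alpha(u)}=\nu_{|\alpha(u)|}$. The claim follows by dominated convergence, since the Poisson integral of $\chi$ converges uniformly to $\chi$ at the boundary.
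\end{proof}

\subsection{The transmission coefficient}

Put
\[
\Gamma(b,f)=\frac{(1-|b|^2)(1-|f|^2)}{|1-bf|^2}\in[0,1],\qquad\Gamma_k=\Gamma(b_k,f_k).
\]
In terms of $\mathbf b=(b,1)^T$ and $\mathbf f=(-f,1)$, this is $\mathfrak q(\mathbf b)\mathfrak q(\mathbf f^T)/|\mathbf f\mathbf b|^2$. It is therefore unchanged under $(\mathbf b,\mathbf f)\mapsto(U\mathbf b,\mathbf fU^{-1})$ with $U\in\SU$. Note that $\Gamma_0=0$, and that $\Gamma_N=0$ for POPUC.

\begin{lem}\label{lem:transmission}
For $z\in\D$ and $k<N$, we have $\Gamma_k\le g_k$ and $|\Gamma_{k+1}-\Gamma_k|\le(1-|z|^2)g_k$.
\end{lem}

\begin{proof}
The first inequality follows from $(1-x)(1-y)\le1-xy$ on $[0,1]^2$. Write $f_k=z\hat f$, so that $|\hat f|\le1$. Invariance under $M(\alpha_k)$ gives $\Gamma_{k+1}=\Gamma(zb_k,\hat f)$. Hence
\[
\Gamma_{k+1}-\Gamma_k=(1-|z|^2)\frac{|b_k|^2-|\hat f|^2}{|1-b_kf_k|^2}.
\]
Finally, $\big||b_k|^2-|\hat f|^2\big|\le1-|b_k\hat f|^2\le1-|b_kf_k|^2$.
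\end{proof}

\subsection{Diagonalization}

Let $\theta\in(0,2\pi)$ and $|\alpha|<\sin(\theta/2)$. Define $\omega\in(0,2\pi)$, $\zeta\in\D$ and $U\in\SU$, as functions of $(\alpha,\theta)$, by
\[
\cos\frac\omega2=\frac{\cos(\theta/2)}{\sqrt{1-|\alpha|^2}},\qquad
\zeta=\frac{-i\bar\alpha e^{-i\theta/2}}{\sin(\theta/2)+\sqrt{\sin^2(\theta/2)-|\alpha|^2}},
\]
\[
U=\frac1{\sqrt{1-|\zeta|^2}}\begin{pmatrix}1&\zeta\\\bar\zeta&1\end{pmatrix}.
\]
A direct computation gives
\begin{equation}\label{eq:diag}
A=Ue^{i\omega\sigma_3/2}U^{-1},\qquad\partial_\theta\omega=\tau(|\alpha|,\theta)\ge1 .
\end{equation}
The functions $\omega$ and $U$ are real analytic, so they continue holomorphically in $\theta$. With $\omega_k=\omega(\alpha_k,\vartheta)$, $U_k=U(\alpha_k,\vartheta)$ and $E_k=U_{k+1}^{-1}U_k$,
\begin{equation}\label{eq:product}
U_m^{-1}A_{l,m}U_l=\big(E_{m-1}e^{i\omega_{m-1}\sigma_3/2}\big)\cdots\big(E_le^{i\omega_l\sigma_3/2}\big).
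\end{equation}
On compact parts of the domain, $E_k-I$ and $\partial_\vartheta E_k$ are $O(\delta_k)$, where $\delta_k=|\alpha_{k+1}-\alpha_k|$.

\section{Local law for coefficients of vanishing quadratic variation}\label{sec:clock}

For a well $W$ put $r_W=1$, with one exception: for OPUC and $1\in W$, put $r_W=|\zeta(\alpha(1),\theta)|$.

\begin{thm}\label{thm:clock}
Assume \eqref{eq:profile} and \eqref{eq:QV}. The local laws of POPUC, and those of OPUC, are tight. Every limit point is the law of $(\theta,\xi)$ with
\begin{equation}\label{eq:clocks}
\xi=\sum_{W\in\mathcal W(\theta)}\mathcal A\big(T_W(\theta),\phi_W,r_W\big),
\end{equation}
where, given $\theta$, the joint law of the phases is invariant under $\phi_W\mapsto\phi_W+T_Wx$ for all $x\in\R$.

If for a.e.\ $\theta$ the numbers $T_W(\theta)$ are linearly independent over $\mathbb Q$, then the local laws converge, and given $\theta$ the phases $\phi_W$ are independent and uniform.
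\end{thm}

\begin{rem}
The independence condition is automatic if there is at most one well, for instance if $|\alpha|$ is monotone. The limit is then a single clock. In general, the theorem allows infinitely many wells.
\end{rem}

\subsection{Transfer matrices inside a well}

\begin{lem}\label{lem:WKB}
Assume \eqref{eq:profile} and \eqref{eq:QV}. Let $0\le s<s'\le1$, $l=\lfloor sN\rfloor$, $m=\lfloor s'N\rfloor$, and $\Omega=\{\theta:\sin(\theta/2)>\max_{[s,s']}|\alpha|\}$. There are real measurable functions $\phi_N$ on $\Omega$ such that
\[
A_{l,m}(\theta+w/N)=U(\alpha(s'),\theta)\,e^{i(\phi_N(\theta)+T_{[s,s']}(\theta)w)\sigma_3/2}\,U(\alpha(s),\theta)^{-1}+o(1).
\]
The maximum of the error over any compact set of $w\in\HH$ tends to zero in measure on $\Omega$.
\end{lem}

\begin{proof}
Fix a compact interval $I\subset\Omega$ and consider $\vartheta=x+iy\in I+i[0,y_0]$. If $y_0$ is small and $N$ is large, then \eqref{eq:product} holds there and $\Im\omega_k\ge y/2$. Sums below run over $l\le k<m$. By \eqref{eq:QV}, $\max\delta_k\to0$ and $\varepsilon_N:=N^{-1}\sum\delta_k\to0$. Put
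\[
D_k=\operatorname{diag}(e^{i\omega_k},1),\qquad S=E_{m-1}D_{m-1}\cdots E_lD_l=e^{\frac i2\sum\omega_k}\,U_m^{-1}A_{l,m}U_l .
\]

\emph{A lower bound.} We have $\mathfrak q(D_kv)\ge\mathfrak q(v)+\frac y2|v_1|^2$ and $|D_kv|^2\le|v|^2=\mathfrak q(v)+2|v_1|^2$. Also $E_k(x+iy)=E_k(x)+O(y\delta_k)$, with $E_k(x)\in\SU$. Hence, for large $N$ and $\mathfrak q(v)\ge0$,
\[
\mathfrak q(E_kD_kv)\ge\mathfrak q(v)+\tfrac y2|v_1|^2-Cy\delta_k\big(\mathfrak q(v)+2|v_1|^2\big)\ge(1-Cy\delta_k)\,\mathfrak q(v).
\]
Iterating, we get for all $r\in\D$
\begin{equation}\label{eq:flux}
|S_{21}r+S_{22}|^2-|S_{11}r+S_{12}|^2\ge e^{-CyN\varepsilon_N}(1-|r|^2).
\end{equation}

\emph{An upper bound on average.} Let $r_l=0$, and let $r_{k+1}$ be the M\"obius image of $r_k$ under $E_kD_k$. The preceding estimate gives $|r_k|<1$, and so $|r_{k+1}|\le e^{-y/2}|r_k|+C\delta_k$. By Young's inequality, $\sum|r_k|^2\le CQ_N/y^2$. Now
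\[
S_{22}=e^{h}\prod(E_k)_{22},\qquad h=\sum\log\Big(1+\frac{(E_k)_{21}}{(E_k)_{22}}e^{i\omega_k}r_k\Big).
\]
The function $h$ is holomorphic, and $|h|\le C\sum\delta_k|r_k|\le CQ_N/y$.

For a smooth $\chi\ge0$ supported inside $I$, let $\mathcal I(y)=\int\chi(x)h(x+iy)\,dx$. Integration by parts gives $\mathcal I'=-i\int\chi'h$ and $\mathcal I''=-\int\chi''h$. Thus $|\mathcal I''(y)|\le CQ_N/y$ and $|\mathcal I(y_0)|+|\mathcal I'(y_0)|\le CQ_N$. Integrating twice, we find $|\mathcal I(y)|\le CQ_N$ for all $y\in(0,y_0]$.

On the real axis $|(E_k)_{22}|^2=1+|(E_k)_{21}|^2$, so $\log|(E_k)_{22}|=O(\delta_k^2+y\delta_k)$. Therefore
\begin{equation}\label{eq:upper}
\int\chi(x)\log|S_{22}(x+i/N)|\,dx\le C(Q_N+\varepsilon_N)\to0 .
\end{equation}

\emph{Conclusion.} By \eqref{eq:flux}, the harmonic function $w\mapsto\log|S_{22}(\theta+w/N)|$ is at least $-o(1)$ on bounded subsets of $\HH$. By \eqref{eq:upper}, its value at $w=i$ therefore tends to zero in measure. Harnack's inequality extends this to compact subsets of $\HH$. Hence $|S_{22}(\theta+i/N)|\to1$ and $S_{22}(\theta+w/N)/S_{22}(\theta+i/N)\to1$.

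Taking $r=0$ in \eqref{eq:flux} now gives $S_{12}\to0$. The same inequality gives $|S_{21}/S_{22}|\le1$. It also shows that any limit $c$ of this ratio satisfies $|1+cr|^2\ge1-|r|^2$ for all $r\in\D$, which forces $c=0$. So $S_{21}\to0$. Finally, by \eqref{eq:diag},
\[
\sum\omega_k(\theta+w/N)=\sum\omega_k(\theta)+T_{[s,s']}(\theta)w+o(1),
\]
and the remaining entry is determined by $\det A_{l,m}=1$. The lemma follows with $\phi_N=\sum\omega_k(\theta)-2\arg S_{22}(\theta+i/N)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clock}}

\emph{Step 1: limit objects.} For rational $s\in[0,1]$, $k=\lfloor sN\rfloor$ and $z=e^{i(\theta+w/N)}$, put
\[
\mathsf b_s^N(w)=b_k(z),\qquad\mathsf f_s^N(w)=f_k(z),\qquad G_s^N(w)=\frac1N\sum_{j<k}g_j(z),
\]
and let $\Gamma_s^N$ be the value of $\Gamma_k(z)$ at $w=i$. The functions $\mathsf b_s^N,\mathsf f_s^N$ are holomorphic and bounded by $1$. The function $G_s^N$ is nonnegative and harmonic, with $\E G_s^N(i)\le1$. So these objects are tight, and by \eqref{eq:GN} so is $\xi_{N,\theta}$.

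Adjoin $\theta$ and the numbers $e^{i\phi_N}$ of Lemma~\ref{lem:WKB} for all rational $s<s'$ (set to $1$ outside $\Omega$). Pass to a subsequence along which this countable family converges in law, and denote the limits by dropping $N$. In what follows, $s,s',s_0$ are rational, identities hold almost surely, and $\E_\theta$ is the expectation given $\theta$.

Let $s<s'$ and $\Delta G=G_{s'}(i)-G_s(i)$. Lemma~\ref{lem:density} and Fatou's lemma give
\begin{equation}\label{eq:mass}
\E_\theta\,\Delta G\le T_{[s,s']}(\theta)\quad\text{for a.e. }\theta .
\end{equation}
Since $1-|z|^2\le2/N$ at $w=i$, Lemma~\ref{lem:transmission} gives
\begin{equation}\label{eq:Gamma}
|\Gamma_{s'}-\Gamma_s|\le2\Delta G,\qquad(s'-s)\Gamma_s\le3\Delta G .
\end{equation}
For the second bound, sum $\Gamma^N_s\le g_j+2\big(G^N_{s'}(i)-G^N_s(i)\big)$ over $\lfloor sN\rfloor\le j<\lfloor s'N\rfloor$. In particular,
\begin{equation}\label{eq:barrier}
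\Gamma_{s_0}=0\quad\text{whenever $s_0<1$ and }|\alpha(s_0)|>\sin(\theta/2).
\end{equation}

A continuous function has only countably many local maximum values. We may thus assume that $\sin(\theta/2)$ is not a local maximum value of $|\alpha|$, that it differs from $|\alpha(0)|$ and $|\alpha(1)|$, and that $T(\theta)<\infty$.

\emph{Step 2: inside a well.} Let $W$ be a well with endpoints $s_-<s_+$. For $s\in W$ and $\zeta=\zeta(\alpha(s),\theta)$, put
\[
R_s=\frac{\mathsf b_s-\zeta}{1-\bar\zeta\mathsf b_s},\qquad\tilde R_s=\frac{\mathsf f_s-\bar\zeta}{1-\zeta\mathsf f_s}.
\]
These functions are bounded by $1$, and $U^{-1}(\mathsf b_s,1)^T\propto(R_s,1)^T$, $(-\mathsf f_s,1)U\propto(-\tilde R_s,1)$. By Lemma~\ref{lem:WKB} and \eqref{eq:propagate}, for $s<s'$ in $W$ there is a real $\phi$ with
\begin{equation}\label{eq:transport}
R_{s'}(w)=e^{i(\phi+T_{[s,s']}w)}R_s(w),\qquad\tilde R_s(w)=e^{i(\phi+T_{[s,s']}w)}\tilde R_{s'}(w).
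\end{equation}
Hence $V_W=R_s\tilde R_s$ does not depend on $s\in W$, and $|V_W|<1$.

Evaluate the bracket in \eqref{eq:trace} at $\vartheta'=\theta+w'/N$. Up to a factor independent of $w'$, it converges locally uniformly to
\[
e^{-iT_{[s,s']}w'/2}\big(1-V_W(w)e^{iT_{[s,s']}(w'-w)}\big).
\]
Taking the logarithmic derivative at $w'=w$ gives
\begin{equation}\label{eq:wellG}
G_{s'}-G_s=T_{[s,s']}\Re\frac{1+V_W}{1-V_W}.
\end{equation}
The invariance of $\Gamma$ also gives
\begin{equation}\label{eq:GammaR}
\Gamma_s\ge\tfrac14\big(1-|R_s(i)|^2\big)\big(1-|\tilde R_s(i)|^2\big).
\end{equation}

\emph{Step 3: total reflection.} If $s_->0$, then $s_-$ is not a local maximum of $|\alpha|$. So there are points $s_0<s_-$, arbitrarily close to $s_-$, to which \eqref{eq:barrier} applies. If $s_-=0$, we use $\Gamma_0=0$ instead. In either case, \eqref{eq:mass} and \eqref{eq:Gamma} give
\[
\E_\theta\Gamma_s\le2T_{[s_-,s]}\to0\qquad\text{as }s\downarrow s_- .
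\]
By \eqref{eq:transport}, $|\tilde R_s(i)|\le e^{-T_{[s,s']}}$ stays away from $1$ as $s\downarrow s_-$. So \eqref{eq:GammaR} shows that $|R_s(i)|\to1$ in probability.

By \eqref{eq:transport} again, the modulus of $e^{-iT_{[s_-,s]}w}R_s(w)$ does not depend on $s$. Letting $s\downarrow s_-$, we see that it is at most $1$ in $\HH$ and equals $1$ at $w=i$. By the maximum principle,
\begin{equation}\label{eq:Rs}
R_s(w)=c_s\,e^{iT_{[s_-,s]}w},\qquad|c_s|=1 .
\end{equation}
The same argument at $s_+$ gives $\tilde R_s(w)=\tilde c_s\,e^{iT_{[s,s_+]}w}$ with $|\tilde c_s|=1$, unless we deal with OPUC and $1\in W$. In that case $\mathsf f_1=0$, so $\tilde R_1=-\bar\zeta$. Thus, in all cases,
\begin{equation}\label{eq:VW}
V_W(w)=r_We^{i(\phi_W+T_Ww)}
\end{equation}
for some phase $\phi_W$. If $r_W=0$, we take $\phi_W$ uniform and independent of everything else.

\emph{Step 4: summation over the wells.} Choose closed rational intervals $J_W\subset W$ in finitely many wells. By \eqref{eq:wellG}, the harmonic function
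\[
G_1-\sum_WT_{J_W}\Re\frac{1+V_W}{1-V_W}
\]
is the sum of the increments of $G_s$ over the complementary intervals. It is nonnegative, and by \eqref{eq:mass} its conditional mean at $i$ is at most $T-\sum_WT_{J_W}$. Exhausting all the wells, we obtain
\[
G_1=\sum_{W\in\mathcal W(\theta)}T_W\Re\frac{1+V_W}{1-V_W}.
\]
By \eqref{eq:VW} and \eqref{eq:progression}, this is the Poisson transform of the measure \eqref{eq:clocks} plus a nonnegative constant. Skorokhod's representation, \eqref{eq:GN} and Lemma~\ref{lem:transform} now identify the limit of $\xi_{N,\theta}$ with \eqref{eq:clocks}.

\emph{Step 5: the phases.} Replacing $\theta$ by $\theta+x/N$ modulo $2\pi$ preserves its law and translates $w$ by $x$. Hence, given $\theta$, the law of $(\mathsf b_s,\mathsf f_s)_s$ is invariant under real translations. By \eqref{eq:VW}, the law of $(\phi_W)$ has the stated invariance. So, for a finitely supported family of integers $n_W$, the coefficient $\E_\theta\exp(i\sum n_W\phi_W)$ vanishes unless $\sum n_WT_W=0$. Under rational independence the phases are therefore independent and uniform, and the limit point is unique. \qed

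\subsection{The Christoffel--Darboux kernel}

Let $K_N(z,z')=\sum_{k<N}\varphi_k(z)\overline{\varphi_k(z')}$, where $\varphi_k$ are the orthonormal polynomials. This kernel has a sine limit whose bandwidth is set by the last well alone, rather than by the zero density.

\begin{cor}
Assume \eqref{eq:profile} and \eqref{eq:QV}. On $\{\theta:\sin(\theta/2)>|\alpha(1)|\}$, let $W$ be the well containing $1$ and $\mathcal K(w,w')=\sin\big(T_W(w-\bar w')/2\big)/(w-\bar w')$. For $w,w'\in\HH$, $z=e^{i(\theta+w/N)}$ and $z'=e^{i(\theta+w'/N)}$,
\[
\frac{|K_N(z,z')|^2}{K_N(z,z)K_N(z',z')}\to\frac{|\mathcal K(w,w')|^2}{\mathcal K(w,w)\mathcal K(w',w')}\quad\text{in measure}.
\]
\end{cor}

\begin{proof}
By the Christoffel--Darboux formula \cite[Sec.~2.2]{S2}, the left side equals $\Gamma(z,\bar z')/\Gamma\big(b_N(z),\overline{b_N(z')}\big)$. The denominator is unchanged when a disk automorphism is applied to $b_N$, so in the limit we may replace $\mathsf b_1$ by $R_1$. Inserting \eqref{eq:Rs} gives the right side, which depends only on $\theta$.
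\end{proof}

\section{Local law for fractional Brownian profiles}\label{sec:fbm}

Let $B_H$ be fractional Brownian motion with Hurst index $H\in(0,1)$. Let $\kappa,\psi:[0,1]\to\R$ be arbitrary deterministic functions that are H\"older continuous with exponent $H$. Put
\begin{equation}\label{eq:model}
X=\kappa+B_H,\qquad\alpha(s)=e^{i\psi(s)}\tanh X(s),\qquad\alpha_{k,N}=\alpha(k/N).
\end{equation}
By Fubini's theorem, almost surely $0<|\alpha(s)|<1$ for a.e.\ $s$. The local law below is always that of one fixed path, so only $\theta$ is random in it.

\begin{thm}\label{thm:fbm}
For almost every path the following holds, both for POPUC and for OPUC.
\begin{enumerate}[(i)]
\item If $H>1/2$, the local laws converge to the law of $(\theta,\xi)$, with $\xi$ given by \eqref{eq:clocks} and independent uniform phases.
\item If $H<1/2$, the local laws converge to the law of $(\theta,\Pi)$, where, given $\theta$, $\Pi$ is a Poisson process on $\R$ with intensity $T(\theta)/2\pi$.
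\end{enumerate}
\end{thm}

\begin{rem}
The paths are H\"older continuous with every exponent below $H$. So, for each exponent below $1/2$, the conclusion of Theorem~\ref{thm:clock} fails for some profile with that exponent.
\end{rem}

\subsection{Independent components of the path}

For $\varrho>0$ and $j\ge1$, define the tents $t_j(s)=(1-|s/\varrho-j|)_+$.

\begin{lem}\label{lem:gauss}
On an extension of the probability space, one can write $B_H=Y+\sum_j\gamma_ju_j$ on $[0,1]$, with independent standard Gaussians $\gamma_j$ that are independent of $Y$, in the following cases.
\begin{enumerate}[(a)]
\item There is a single function $u_1$, a small multiple of a given element of $C_c^\infty(0,1)$.
\item $H<1/2$, and $u_j=c_H\varrho^Ht_j$ for $j$ in any finite set. Here $c_H>0$ depends only on $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mu$ be a finitely supported real measure on $[0,1]$, and $\mu_0=\mu-\mu([0,1])\delta_0$. Then
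\[
\operatorname{Var}\int B_H\,d\mu=C_H\int|\hat\mu_0(x)|^2|x|^{-1-2H}dx .
\]
Let $u=\sum c_ju_j$, so that $u(0)=0$. By Parseval and Cauchy--Schwarz,
\[
\Big|\int u\,d\mu\Big|^2\le C\int|\hat u(x)|^2|x|^{1+2H}dx\cdot\operatorname{Var}\int B_H\,d\mu .
\]
In case (b), H\"older's inequality bounds the middle integral by $C\|u\|_2^{1-2H}\|u'\|_2^{1+2H}\le Cc_H^2\sum c_j^2$. In case (a) that integral is finite. So, with small enough constants, $\sum_j(\int u_j\,d\mu)^2\le\operatorname{Var}\int B_H\,d\mu$ in both cases. The covariance of $B_H$ minus $\sum_ju_j\otimes u_j$ is thus positive semidefinite, and we take it as the covariance of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}(i)]
Condition \eqref{eq:QV} holds almost surely. By Theorem~\ref{thm:clock} and Fubini's theorem, it suffices to fix $\theta$ and show that, almost surely, distinct wells with finite flight times satisfy no integer relation $\sum n_jT_{W_j}=0$ with $n_1\neq0$.

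In such a relation, $W_1$ contains a closed rational interval $J\subset(0,1)$ on which $X$ has constant sign, and each other $W_j$ contains a rational point. Fix $J$, the sign, these points and the $n_j$. There are countably many choices.

Apply Lemma~\ref{lem:gauss}(a) with $0\ne u_1\ge0$ supported in $J$, and condition on $Y$. Consider the values of $\gamma_1$ for which $J$ lies in a well and $X$ has the given sign on $J$. All these values give the same wells. The time $T_{W_1}$ is strictly monotone in $\gamma_1$, and the other flight times do not change. So the relation holds for at most one value of $\gamma_1$.
\end{proof}

From now on $H<1/2$. Choose exponents with
\[
\frac H{1+H}<p_1<H,\qquad2H<p_2<p_3<1,
\]
and put $\ell=\lfloor N^{p_1}\rfloor$, $L_0=\lfloor N^{p_2}\rfloor$, $n=\lfloor N^{p_3-p_1}\rfloor$ and $L=n\ell$. Divide the indices $0,\dots,N-1$ into consecutive \emph{cells} of length $L$, leaving fewer than $L$ indices over. Divide each cell into $n$ \emph{blocks} of length $\ell$.

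For a cell $\mathcal C$, run the Szeg\H{o} recurrence with the $L$ coefficients of that cell only. Let $\xi^{\mathcal C}_\theta$ be the measure \eqref{eq:xi}, still on the scale $1/N$, for the resulting polynomial $\Phi_L^*-\Phi_L$. This polynomial has $L$ zeros, all on $\T$. Put $\tilde\xi_\theta=\sum_{\mathcal C}\xi_\theta^{\mathcal C}$.

\subsection{Decoupling of the cells}

\begin{lem}\label{lem:growth}
Let $K\subset(0,\pi)\cup(\pi,2\pi)$ be compact. For large $N$, all $\theta\in K$ and $1\le l<m\le N$,
\[
\E\|A_{l,m}(\theta)\|^{-1}\le\exp\big(-cN^{-2H}\lfloor(m-l)/2\rfloor\big).
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem:gauss}(b) with $\varrho=1/N$ gives $X(k/N)=x_k+\lambda\gamma_k$ for $k\ge1$, where $\lambda=c_HN^{-H}$. Condition on the $x_k$.

Let $\pi(g)u=(u\circ g^{-1})|(g^{-1})'|^{1/2}$ be the unitary representation of $\SU$ on $L^2(\T,d\theta/2\pi)$. Since $|(g^{-1})'|\ge\|g\|^{-2}$ on $\T$, we have $\|g\|^{-1}\le\langle1,\pi(g)1\rangle$. By independence, it suffices to show that the mean of $\pi$ over two consecutive steps has norm at most $1-c\lambda^2$.

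The matrices $M_k(x)=M(e^{i\psi(k/N)}\tanh x)$ form a hyperbolic one-parameter group with fixed points $\pm e^{-i\psi(k/N)}$. If $\mathcal L$ is the self-adjoint generator of $\pi(M_k(\cdot))$, then
\[
\E\,\pi\big(M_k(x_k+\lambda\gamma_k)\big)=e^{ix_k\mathcal L}e^{-\lambda^2\mathcal L^2/2}.
\]
The norm in question therefore equals $\|e^{-\lambda^2\mathcal L'^2/2}e^{-\lambda^2\mathcal L^2/2}\|$, where $\mathcal L'$ is the generator for the group $e^{-i\theta\sigma_3/2}M_{k+1}(\cdot)e^{i\theta\sigma_3/2}$. The fixed points of the latter group are $\pm e^{-i\psi((k+1)/N)-i\theta}$. For $\theta\in K$ and large $N$, the four fixed points are uniformly separated.

Suppose that the squared norm exceeds $1-\varepsilon\lambda^2$, with $\varepsilon<1/2$. Take a unit vector $u_0$ witnessing this, and put $u=e^{-\lambda^2\mathcal L^2/2}u_0$. Then $\|u\|^2\ge1/2$. The spectral theorem and $1-e^{-\lambda^2x^2}\ge\frac12\lambda^2\min(x^2,1)$ give
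\[
\langle u,\min(\mathcal L^2,1)u\rangle\le2\varepsilon,\qquad\langle u,\min(\mathcal L'^2,1)u\rangle\le2\varepsilon .
\]
Hence $\|e^{ix\mathcal L}u-u\|\le C_x\sqrt\varepsilon$, and likewise for $\mathcal L'$.

Choose four disjoint arcs of fixed length around the fixed points, and let $I_\pm$ be those of $M_k$. For some $x$ depending only on $K$, the map $M_k(x)$ sends $\T\setminus I_-$ into $I_+$. The measure $\mu=|u|^2d\theta/2\pi$ thus satisfies $\mu(\T\setminus I_-)\le\mu(I_+)+C\sqrt\varepsilon$. So $\mu$ has mass at most $C\sqrt\varepsilon$ outside $I_+\cup I_-$. The same holds outside the other two arcs. Hence $1/2\le2C\sqrt\varepsilon$, which bounds $\varepsilon$ from below.
\end{proof}

\begin{lem}\label{lem:decouple}
Fix $w\in\HH$. Almost surely, $G^N(w)-P\tilde\xi_\theta(w)\to0$ in measure as a function of $\theta$.
\end{lem}

\begin{proof}
For $1\le l\le N-L_0$, the matrix $\mathcal T_l(z)=z^{L_0/2}A_{l,l+L_0}$ is a polynomial in $z=e^{i\vartheta}$ with determinant $z^{L_0}$. Its lower right entry $a_l$ has no zeros in $\overline\D$, and $|a_l|\ge\max(1,\|\mathcal T_l\|/2)$ on $\T$. So $\log|a_l|$ is a nonnegative harmonic function.

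Let $z=e^{i(\theta+w/N)}$. By the Poisson formula, $\log|a_l(z)|$ is at least $c_w>0$ times the average of $\log|a_l(e^{ix})|$ over $|x-\theta|\le1/N$. Jensen's inequality and Lemma~\ref{lem:growth} give
\[
\E|a_l(z)|^{-1/c_w}\le2\exp(-cN^{p_2-2H}),
\]
uniformly for $\theta$ in compact subsets of $(0,\pi)\cup(\pi,2\pi)$. Apply Markov's inequality and sum over $l$ and $N$. Almost surely, the set of $\theta$ with $\min_l|a_l(z)|<N^3$ has measure tending to zero.

Take $\theta$ outside this set. Let $b_k^{\mathcal C},f_k^{\mathcal C},g_k^{\mathcal C}$ be the functions of Section~\ref{sec:prelim} for the cell $\mathcal C$, with $\eta=1$. Let $k\in\mathcal C$ be at distance more than $L_0$ from the ends of $\mathcal C$. By \eqref{eq:propagate}, every matrix $\mathcal T_l$ satisfies $|\mathcal T_{21}|\le|z\mathcal T_{22}|$ and $|\mathcal T_{12}|\le|\mathcal T_{22}|$.

Both $b_k$ and $b_k^{\mathcal C}$ are images of points of $\overline\D$ under $\mathcal T_{k-L_0}$. Hence
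\[
|b_k-b_k^{\mathcal C}|\le\frac{2}{(1-|z|)^2|a_{k-L_0}(z)|^2}\le CN^{-4}.
\]
The same bound holds for $f_k-f_k^{\mathcal C}$, using $\mathcal T_k$ and $|f_{k+L_0}|,|f^{\mathcal C}_{k+L_0}|\le|z|$. Thus $|g_k-g_k^{\mathcal C}|\le CN^{-2}$.

There are only $O(NL_0/L+L)=o(N)$ other indices, and every $g_k$ and $g_k^{\mathcal C}$ is positive with mean $1$ in $\theta$. Since $P\xi^{\mathcal C}_\theta(w)=N^{-1}\sum_{k\in\mathcal C}g_k^{\mathcal C}(z)$ by Lemma~\ref{lem:trace}, the claim follows.
\end{proof}

\subsection{Zeros of a single cell}

Now apply Lemma~\ref{lem:gauss}(b) with $\varrho=\ell/2N$ and odd $j$. After relabelling,
\[
X=\kappa+Y_N+\lambda\sum_j\gamma_jt_j,\qquad\lambda=c_H(\ell/2N)^H,
\]
with one tent on each block, vanishing at its endpoints. Resample every $\gamma_j$ with $|\gamma_j|>\log N$ from the Gaussian law conditioned on $[-\log N,\log N]$. By the Borel--Cantelli lemma, almost surely this changes nothing for large $N$. We may therefore assume that the $\gamma_j$ have this truncated law.

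Almost surely, the increments of $X$ on the grid $k/N$ are $O(N^{-H}\log N)$. Also $\lambda/\ell=O(N^{-H})$. Fix a sample of the path and of the sequence $Y_N$. If the $\gamma_j$ are given \emph{any} values in $[-\log N,\log N]$, the resulting function still has grid increments $O(N^{-H}\log N)$, and it is uniformly within $o(1)$ of the sampled $X$. Below, $\alpha$ denotes the sampled profile, while $\E'$ and $\PP'$ refer to the $\gamma_j$ with $Y_N$ fixed. Under $\PP'$ the cells are independent.

Fix $\varepsilon>0$ and $\theta\neq\pi$. For a cell $\mathcal C$ starting at index $k$, put $a_{\mathcal C}=|\alpha(k/N)|$. Call $\mathcal C$ \emph{regular} if $\varepsilon\le a_{\mathcal C}\le\sin(\theta/2)-\varepsilon$.

\begin{lem}\label{lem:cell}
For every bounded interval $I\subset\R$, uniformly over regular cells,
\[
\E'\xi^{\mathcal C}_\theta(I)=(1+o(1))\frac{L\,\tau(a_{\mathcal C},\theta)\,|I|}{2\pi N},\qquad
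\E'\big(\xi_\theta^{\mathcal C}(I)-1\big)_+=O(L^2/N^2).
\]
\end{lem}

\begin{proof}
Write $\tau=\tau(a_{\mathcal C},\theta)$. Let $x_1<x_2$ be the endpoints of $\theta+I/N$, and put $d=\ell\tau|I|/N$. Number the blocks of the cell from $1$ to $n$.

\emph{One block.} For $x\in[x_1,x_2]$, the product \eqref{eq:product} over block $j$ lies in $\SU$ and depends on $\gamma_j$ only. Let $\varphi\mapsto F_j(x,\varphi)$ be the lift to $\R$ of its action on $e^{i\varphi}$. It is composed of the translations by $\omega_k$ and the lifts of the $E_k$ that are close to the identity.

On a block, $\sum\delta_k=O(\ell N^{-H}\log N)\to0$, because $p_1<H$. So every partial composition has derivative $1+o(1)$. Moreover, $\partial_xE_k=O(\delta_k)$ and $\partial_{\gamma_j}E_k=o(\lambda)$. The latter holds because $t_j$, $X$ and $\psi$ change by $o(1)$ between neighbouring grid points. The chain rule gives, uniformly,
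\begin{equation}\label{eq:derivs}
\partial_\varphi F_j=1+o(1),\qquad\partial_xF_j=(1+o(1))\ell\tau,\qquad\partial_{\gamma_j}F_j=(1+o(1))\Theta .
\end{equation}
Here $\Theta=\frac12\lambda\ell\,\partial_X\omega$, evaluated at the start of the cell. From $\cos(\omega/2)=\cosh X\cos(\theta/2)$ we see that $|\partial_X\omega|\ge c$ on regular cells. Since $p_1>H/(1+H)$, it follows that $|\Theta|\to\infty$.

The values of $\gamma_j$ that give a prescribed value of $F_j(x,\varphi)$ modulo $2\pi$ have spacing $(1+o(1))2\pi/|\Theta|$. The density of $\gamma_j$ is bounded and unimodal, so its sum over these values is a convergent Riemann sum. Hence $F_j(x,\varphi)$ modulo $2\pi$ has density $(1+o(1))/2\pi$, uniformly in all parameters. We call such a variable \emph{almost uniform}. By \eqref{eq:derivs}, the values of the inverse map are almost uniform as well.

If $F$ is an increasing function with $F(\varphi+2\pi)=F(\varphi)+2\pi$, then $\int_0^{2\pi}(F(\varphi+d')-F(\varphi))\,d\varphi=2\pi d'$. So, if $\varphi$ is almost uniform and independent of $F$, then for deterministic $d'\ge0$
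\begin{equation}\label{eq:average}
\E'\big[F(\varphi+d')-F(\varphi)\big]=(1+o(1))d' .
\end{equation}

\emph{The relative phase.} Let $\varphi_0(x)$ and $\varphi_*(x)$ be the arguments of the image of the point $1$ under $U^{-1}$, at the two ends of the cell. They are deterministic and have bounded derivatives. Put $\varphi_j(x)=F_j(x,\varphi_{j-1}(x))$ and $\Delta_j=\varphi_j(x_2)-\varphi_j(x_1)$. For $j\ge1$, $\varphi_j$ is increasing.

Let $F_{>j}$ be the composition of $F_{j+1}(x_2,\cdot),\dots,F_{n-1}(x_2,\cdot)$. Changing $x_1$ to $x_2$ one block at a time, we get
\begin{equation}\label{eq:telescope}
\Delta:=\Delta_{n-1}=\sum_{j=1}^{n-1}\big[F_{>j}(\varphi_j(x_1)+d_j)-F_{>j}(\varphi_j(x_1))\big],
\end{equation}
where $d_1=\Delta_1$ and $d_j=F_j(x_2,\varphi_{j-1}(x_1))-\varphi_j(x_1)$ for $j\ge2$. By \eqref{eq:derivs}, $d_j=(1+o(1))d$, with a deterministic bound on the error. Also $\varphi_j(x_1)$ is almost uniform and independent of $F_{>j}$. Monotonicity and \eqref{eq:average} give
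\begin{equation}\label{eq:first}
\E'\Delta=(1+o(1))nd .
\end{equation}

If $\Delta_j\ge2\pi$ for some $j$, the same holds for all larger $j$. Let $j_*$ be the first such index. By \eqref{eq:first}, $\PP'(j_*\le n-1)\le nd$. Since each $F_j$ commutes with translation by $2\pi$, we have $\Delta_{j_*}\le2\pi+2d$. Then \eqref{eq:derivs} gives $\Delta_{j_*+1}\le2\pi+6d$.

Condition on $\gamma_1,\dots,\gamma_{j_*}$ and repeat \eqref{eq:telescope} from block $j_*+1$ on, with $\varphi_j(x_2)-2\pi$ in place of $\varphi_j(x_2)$. The conditional mean of $\Delta-2\pi$ is then at most $Cnd$. Hence
\begin{equation}\label{eq:second}
\E'(\Delta-2\pi)_+\le C(nd)^2 .
\end{equation}

\emph{Counting zeros.} Define $\tilde\varphi(x)$ by $F_n(x,\tilde\varphi(x))=\varphi_*(x)$. It depends only on $\gamma_n$ and is almost uniform. By \eqref{eq:derivs}, it decreases on $[x_1,x_2]$ by at most $2d$. The point $e^{ix}$ is a zero of the cell polynomial exactly when $\varphi_{n-1}(x)-\tilde\varphi(x)\in2\pi\Z$.

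So, given $\gamma_1,\dots,\gamma_{n-1}$, the number $\xi^{\mathcal C}_\theta(I)$ counts the points of $2\pi\Z$ in an interval with an almost uniform left endpoint and with length between $\Delta$ and $\Delta+2d$. Therefore
\begin{gather*}
2\pi\,\E'\xi^{\mathcal C}_\theta(I)=(1+o(1))\E'\Delta+O(d),\\
\E'(\xi^{\mathcal C}_\theta(I)-1)_+\le C\,\E'(\Delta-2\pi)_++Cd\,\PP'(\Delta>\pi).
\end{gather*}
Now use \eqref{eq:first}, \eqref{eq:second} and $nd=L\tau|I|/N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fbm}(ii)}

Fix $\chi\in C[0,2\pi]$, points $w_1,\dots,w_r\in\HH$, and $c_1,\dots,c_r>0$. Put $h(x)=\sum_jc_j\Re\frac{2i}{w_j-x}$ for $x\in\R$. We write $\xi(h)=\int h\,d\xi$, and use $\langle\cdot\rangle$ for the mean over $\theta$. We claim that, almost surely,
\begin{equation}\label{eq:laplace}
\mathcal E_N:=\big\langle\chi e^{-\tilde\xi_\theta(h)}\big\rangle\to\Big\langle\chi\exp\Big(-\frac{T(\theta)}{2\pi}\int_\R(1-e^{-h})\Big)\Big\rangle .
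\end{equation}

\emph{Concentration.} Every cell has $L$ zeros, so
\begin{equation}\label{eq:cellmass}
\langle\xi_\theta^{\mathcal C}(h)\rangle=\frac L{2\pi N}\int_\R h .
\end{equation}
Changing the variables $\gamma_j$ of one cell thus changes $\mathcal E_N$ by at most $CL/N$. There are at most $N/L$ cells. The bounded differences inequality \cite{McD} gives
\[
\PP'(|\mathcal E_N-\E'\mathcal E_N|>\delta)\le2e^{-c\delta^2N/L},
\]
which is summable in $N$. It remains to prove \eqref{eq:laplace} for $\E'\mathcal E_N$.

\emph{Regular cells.} Let $\tilde\xi_\theta^{\,\varepsilon}$ be the sum of $\xi_\theta^{\mathcal C}$ over the regular cells. Let $T^\varepsilon(\theta)$ be the integral of $\tau(|\alpha(s)|,\theta)$ over $\{s:\varepsilon\le|\alpha(s)|\le\sin(\theta/2)-\varepsilon\}$. Only countably many level sets of $|\alpha|$ have positive measure. So, for all but countably many $\varepsilon$ and for a.e.\ $\theta$, the Riemann sums $\frac LN\sum_{\mathcal C\text{ regular}}\tau(a_{\mathcal C},\theta)$ converge to $T^\varepsilon(\theta)$.

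Let $h_0$ be continuous with $0\le h_0\le h$ and with support in a bounded interval $I$. We have
\[
\big|1-e^{-\xi^{\mathcal C}_\theta(h_0)}-\xi^{\mathcal C}_\theta(1-e^{-h_0})\big|\le2\big(\xi^{\mathcal C}_\theta(I)-1\big)_+ .
\]
Lemma~\ref{lem:cell} and the independence of the cells therefore give, for a.e.\ $\theta$,
\begin{equation}\label{eq:regular}
\E'\tilde\xi_\theta^{\,\varepsilon}(h_0)\to\frac{T^\varepsilon}{2\pi}\int h_0,\qquad
\E'e^{-\tilde\xi^{\,\varepsilon}_\theta(h_0)}\to\exp\Big(-\frac{T^\varepsilon}{2\pi}\int(1-e^{-h_0})\Big).
\end{equation}

\emph{The remaining cells.} We have
\[
0\le e^{-\tilde\xi^{\,\varepsilon}_\theta(h_0)}-e^{-\tilde\xi_\theta(h)}\le\tilde\xi_\theta(h)-\tilde\xi_\theta^{\,\varepsilon}(h_0).
\]
By \eqref{eq:cellmass}, \eqref{eq:regular} and Fatou's lemma,
\[
\limsup_{N\to\infty}\big\langle\E'\big[\tilde\xi_\theta(h)-\tilde\xi_\theta^{\,\varepsilon}(h_0)\big]\big\rangle\le\frac1{2\pi}\Big(\int h-\langle T^\varepsilon\rangle\int h_0\Big).
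\]
Let $\varepsilon\downarrow0$ and $h_0\uparrow h$. Since $0<|\alpha|<1$ a.e., we have $T^\varepsilon\uparrow T$ and $\langle T\rangle=1$. So the right side tends to zero, and \eqref{eq:laplace} follows.

\emph{Conclusion.} By Lemma~\ref{lem:decouple}, we may replace $\tilde\xi_\theta(h)$ in \eqref{eq:laplace} by $\sum_jc_jG^N(w_j)$. The right side of \eqref{eq:laplace} is the corresponding Laplace functional of $(\theta,P\Pi)$. Almost surely this convergence holds for a countable dense set of data $(\chi,c_j,w_j)$. Since the laws of $(\theta,G^N)$ are tight, they converge to the law of $(\theta,P\Pi)$. Skorokhod's representation, \eqref{eq:GN} and Lemma~\ref{lem:transform} finish the proof. \qed

\begin{rem}
We do not treat the critical index $H=1/2$, for which $Q_N$ has a finite positive limit. Identifying the local law in that case remains an open problem. Profiles with jumps, and the behavior at a prescribed point $\theta$, are also not covered.
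\end{rem}

\section{Examples}\label{sec:examples}

We first translate the theorems into a statement on consecutive zeros. Let $e^{i\theta_j}$ be the zeros of $\Phi_N^{(\beta)}$, with $\theta_1<\dots<\theta_N<\theta_{N+1}=\theta_1+2\pi$. Put $d_j=N(\theta_{j+1}-\theta_j)$.

\begin{prop}\label{prop:gaps}
For every $x>0$,
\[
\lim_{N\to\infty}\frac1N\sum_{j=1}^N(d_j-x)_+=\int_0^{2\pi}\prod_{W\in\mathcal W(\theta)}\Big(1-\frac{xT_W(\theta)}{2\pi}\Big)_+d\theta
\]
in the rationally independent case of Theorem~\ref{thm:clock}. In the setting of Theorem~\ref{thm:fbm}(ii), the limit is almost surely $\int_0^{2\pi}e^{-xT(\theta)/2\pi}\,d\theta$.
\end{prop}

\begin{proof}
The expression under the limit is the measure of the set of $\theta$ with $\xi_{N,\theta}((0,x))=0$. The limiting processes almost surely have no point at $0$ or $x$. So this measure converges to the integral over $\theta$ of the probability that $(0,x)$ is empty.
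\end{proof}

\begin{example}
Let $\alpha_{k,N}=q^{(k+1)/N}$ with $0<q<1$. These are the rotated Rogers--Szeg\H{o} polynomials considered in \cite[Sec.~6]{KS}. The profile $q^s$ is monotone. For $\sin(\theta/2)>q$ there is one well, it contains $s=1$, and
\[
T(\theta)=1-\log_q\Big(\sin(\theta/2)+\sqrt{\sin^2(\theta/2)-q^2}\Big).
\]
The zeros thus form locally a clock with step $2\pi/(NT(\theta))$. For OPUC we find $r_W=q^{T(\theta)}$, so the clock lies at height $\log(1/q)$, whatever $\theta$ is. This agrees with the known fact that all zeros of $\Phi_N$ have modulus $q^{1/N}$ \cite{MGH}.
\end{example}

\begin{example}
For $0<u<1$, let $\alpha(s)=\min\{s/u,(1-s)/(1-u)\}$ and $\alpha_{k,N}=(1-1/N)\alpha(k/N)$. There are two wells, with flight times
\[
\frac\pi2\,u\sin(\theta/2)\qquad\text{and}\qquad\frac\pi2\,(1-u)\sin(\theta/2).
\]
The zero density is $\frac14\sin(\theta/2)$ for every $u$, the same as for the profile $\alpha(s)=s$. The latter profile gives a single clock. For irrational $u$, we get instead two independent clocks. The limiting probability that an arc of length $x/N$ at $e^{i\theta}$ contains no zero of the POPUC is
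\[
\Big(1-\frac{ux}4\sin\frac\theta2\Big)_+\Big(1-\frac{(1-u)x}4\sin\frac\theta2\Big)_+ .
\]
So, even for Lipschitz profiles, the zero density does not determine the local law.
\end{example}

\end{document}
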